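\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bb}{0\nu\beta\beta}
\newcommand{\lp}{\lambda'_{111}}
\newcommand{\Th}{T^{0\nu\beta\beta}_{1/2}}
\newcommand{\Me}{M_{\rm eff}}
\newcommand{\se}{\tilde e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}

\title{Spectrum-independent LHC bounds on neutrinoless double beta decay
in supersymmetry without R-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The R-parity violating coupling $\lp$ controls both single selectron
production at the LHC and a short-range contribution to neutrinoless double
beta decay. So far the two have been related for chosen spectra or for one
diagram at a time. We derive the complete tree-level short-range amplitude
and find that the standard formula needs two changes. Its same-sfermion terms
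are too large by a factor of two, and it omits a diagram without gauginos.
We then show that, for aligned gaugino mass phases, the gaugino diagrams
cannot cancel for any sparticle masses. This gives sharp upper and lower
bounds on the half-life in terms of the single selectron cross-section, the
selectron mass and the electroweak gaugino masses. One bound needs no squark
or gluino mass, and the other needs only lower limits on them. With unified
gaugino masses and squarks at least twice as heavy as the selectron, the two
bounds differ by a factor of two.
\end{abstract}

\tableofcontents

\section{Introduction}

An observation of neutrinoless double beta decay ($\bb$) would show that
lepton number is violated, but would not identify the cause. The underlying
transition $dd\to uuee$ may come from a light Majorana neutrino, or from
heavy particles which the LHC could produce. A standard example of the second
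kind is the minimal supersymmetric Standard Model with R-parity violation
(RPV MSSM) \cite{early,HKK,FKS}. The relevant superpotential and soft terms
are
\begin{equation}
\mathcal W\supset\lp\,L_1Q_1\bar D_1,\qquad
\mathcal L_{\rm soft}\supset-\lp A'\,\tilde L_1\tilde Q_1\tilde{\bar D}_1
+{\rm h.c.}
\label{eq:W}
\end{equation}

Allanach, Kom and P\"as \cite{AKP,AKPprl} pointed out that $\lp$ could be
measured through resonant selectron production, and that the result would
constrain its contribution to $\bb$. That contribution depends on the masses
of three sfermions, four neutralinos and the gluino. They fixed these with
minimal supergravity (mSUGRA) boundary conditions, and named the need to know
the spectrum as the first caveat of the method. The caveat has become more
serious, because the squarks and the gluino may well be out of reach even if
a selectron is found.

The aim of this paper is to remove the dependence on the unseen masses. Our
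main result is eq.~(\ref{eq:main}), a two-sided inequality between the full
short-range amplitude and its selectron part. It holds at leading order for
all sfermion masses, under explicit conditions on the gaugino phases, on $A'$
and on one ratio of nuclear matrix elements (NMEs).

Later comparisons of $\bb$ with the LHC use benchmark spectra \cite{ABMM}, or
simplified models with a single diagram \cite{Helo,Peng}. They do not bound
the effect of the remaining diagrams. Limits on $\lp$ have been derived by
assuming that different diagrams do not compensate each other \cite{FKS}, or
by treating gluino and neutralino exchange separately \cite{Arb}. The most
recent dedicated study known to us is by Bolton, Deppisch and Dev \cite{BDD}.
They include light neutralinos and QCD running, use the quark-level
coefficients of Ref.~\cite{AKP}, and note that the scalar and tensor terms
add constructively for their NMEs. Pion exchange was introduced for this
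mechanism in Refs.~\cite{FKS,PRV}, and we use its modern formulation
\cite{master}.

We also correct the quark-level Lagrangian used in
Refs.~\cite{FKS,AKP,BDD}, and add a tree diagram proportional to $A'$. The
topology of this diagram is known from general classifications
\cite{Bonnet,TII}, but we have not found it in treatments of the RPV MSSM.
We do not alter the separate bound of Ref.~\cite{AKP} on sbottom exchange
from $B^0_d$--$\bar B^0_d$ mixing.

Section~\ref{sec:mech} gives the amplitude, and section~\ref{sec:lim} the
experimental limit on it. In section~\ref{sec:lhc} we derive the bounds and
apply them to single selectron production, before summarising in
section~\ref{sec:disc}. The parton-level calculation is in
Appendix~\ref{app:parton}. The NMEs and their QCD evolution are in
Appendix~\ref{app:nme}.

\section{The $\lp$ mechanism in the RPV MSSM}\label{sec:mech}

We take eq.~(\ref{eq:W}) to contain the only RPV terms at the sparticle
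scale. All sparticles are heavier than a few GeV, so that their exchange is
short-ranged. We work at tree level, with one matching scale near $m_{\se_L}$
and leading-logarithmic QCD evolution below it. First generation Yukawa
couplings are neglected until section~\ref{sec:other}. No relation among the
soft masses is imposed, and the gaugino masses $M_{1,2,3}$ may be complex.
Define
\begin{equation}
x_e=1/m^2_{\se_L},\qquad x_u=1/m^2_{\tilde u_L},\qquad
x_d=1/m^2_{\tilde d_R}.
\end{equation}

Sparticle exchange generates two operators, a product of scalar quark
currents and a product of tensor currents. Nuclear physics therefore enters
through two numbers: the scalar NME, which sets a normalisation $\cN$, and
the real ratio $\rho$ of the tensor to the scalar NME. We show in
Appendix~\ref{app:parton} that the matrix element is
$|M_{\lp}|=\cN|\lp|^2|\cP|$, where
\begin{equation}
\cP=\frac{g'^2}{M_1}F_1+\frac{g^2}{M_2}F_2+\frac{g_3^2}{M_3}F_3
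+\cP_\mu+\cP_A
\label{eq:P}
\end{equation}
and
\begin{align}
F_1&=\Big(\frac{x_e}{2}+\frac{x_u}{12}+\frac{x_d}{6}\Big)^2
+\rho\Big(\frac{x_u}{12}-\frac{x_d}{6}\Big)^2,\nonumber\\
F_2&=\Big(\frac{x_e}{2}+\frac{x_u}{4}\Big)^2+\rho\,\frac{x_u^2}{16},
\label{eq:F}\\
F_3&=\frac1{12}\Big[(1+\rho)(x_u^2+x_d^2)+(7-\rho)\,x_ux_d\Big].\nonumber
\end{align}
The first three terms describe bino, wino and gluino exchange. The term
$\cP_\mu$ accounts for gaugino--higgsino mixing, and is given exactly in
eq.~(\ref{eq:Pmu}). The last term is
\begin{equation}
\cP_A=-\tfrac12|\lp|^2A'^*\,x_ex_ux_d .
\label{eq:PA}
\end{equation}
It comes from the diagram in which $\se_L$, $\tilde u_L$ and $\tilde d_R$
meet at the soft vertex of eq.~(\ref{eq:W}), and each turns into a fermion
pair through $\lp$. It is the only term that survives when the gauginos
decouple.

The terms $x_ex_u$, $x_ex_d$ and $x_ux_d$ in eq.~(\ref{eq:F}) agree with
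Ref.~\cite{AKP}. The terms $x_e^2$, $x_u^2$ and $x_d^2$ are half of those in
Refs.~\cite{FKS,AKP,BDD}. The difference is the symmetry factor for two
identical vertices, and Appendix~\ref{app:compare} gives an algebraic test
which the published coefficients fail. At fixed NMEs, the half-life becomes
four times longer if selectron exchange dominates. If gluino exchange with
degenerate squarks dominates, it becomes longer by
$(11+3\rho)^2/(9+\rho)^2\simeq1.7$.

Our only assumption on the NMEs in the inequalities below is that, at the
matching scale,
\begin{equation}
0\le\rho\le1 .
\label{eq:rho}
\end{equation}
This is a weak requirement, because QCD evolution attracts $\rho$ to
$16-\sqrt{241}\simeq0.48$. Any value between $-2$ and $2.9$ at $2\GeV$
satisfies eq.~(\ref{eq:rho}) at $1\TeV$. Four different determinations give
$\rho(1\TeV)$ between $0.37$ and $0.50$ (see Appendix~\ref{app:nme}).

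\section{Experimental limits}\label{sec:lim}

Numerical values refer to $^{136}$Xe, for which KamLAND-Zen finds \cite{KLZ}
\begin{equation}
\Th>3.8\cdot10^{26}\ {\rm yrs}\qquad(90\%\ {\rm C.L.}).
\label{eq:KLZ}
\end{equation}
The half-life is given by
\begin{equation}
(\Th)^{-1}=G\,|M_{\rm tot}|^2,\qquad M_{\rm tot}=M_{\lp}+M_{\rm rest},
\end{equation}
with $G=3.8\cdot10^{-14}\,{\rm yr}^{-1}$. Here $M_{\rm rest}$ collects the
other contributions, such as light neutrino and sbottom exchange.
Eq.~(\ref{eq:KLZ}) means $|M_{\rm tot}|<2.6\cdot10^{-7}$.

Lattice QCD and ab initio nuclear theory give $\cN=6.3\cdot10^{-3}\TeV^5$ for
pion exchange. If $M_{\rm rest}$ is negligible, it follows that
\begin{equation}
|\lp|^2|\cP|<4.2\cdot10^{-5}\TeV^{-5}.
\label{eq:limit}
\end{equation}
The value of $\cN$ is uncertain by a factor of order two or more. This
rescales our absolute half-lives, but does not affect eq.~(\ref{eq:main}) or
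table~\ref{tab:window}. We use $g'^2=0.131$, $g^2=0.407$ and $g_3^2=1.11$ at
$1\TeV$.

\section{Single selectron production at the LHC and $\bb$}\label{sec:lhc}

\subsection{Bounds on the $\lp$ matrix element}\label{sec:bounds}

Expanding eq.~(\ref{eq:F}) gives
\begin{align}
F_1&=\frac{x_e^2}{4}+\frac{x_e(x_u+2x_d)}{12}
+\frac{(1+\rho)(x_u^2+4x_d^2)+4(1-\rho)x_ux_d}{144},\nonumber\\
F_2&=\frac{x_e^2}{4}+\frac{x_ex_u}{4}+\frac{(1+\rho)x_u^2}{16}.
\label{eq:Fexp}
\end{align}
Every coefficient in $F_1$, $F_2$ and $F_3$ is non-negative precisely when
$|\rho|\le1$. The sign of the selectron--squark interference follows from
gauge invariance. The charge of $e_L$ under each neutral gaugino balances
those of the two quark fields, and the resulting minus sign is undone by the
Fierz rearrangement. Hence each of
\begin{equation}
P_1=g'^2F_1/|M_1|,\qquad P_2=g^2F_2/|M_2|,\qquad P_3=g_3^2F_3/|M_3|
\end{equation}
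is positive, and none increases when a sparticle mass is raised.

The part of $P_1+P_2$ that involves no squark is
\begin{equation}
P_{\se}=\frac{g'^2}{4m_{\se_L}^4\Me},\qquad
\frac1{\Me}\equiv\frac1{|M_1|}+\frac{g^2}{g'^2}\frac1{|M_2|}.
\end{equation}
We now compare $\cP$ with $P_{\se}$. Let $m_{\tilde q}$ be any lower limit on
both squark masses, and $m_{\tilde g}$ any lower limit on $|M_3|$. Define
\begin{equation}
k=\frac{m_{\se_L}^2}{m_{\tilde q}^2},\qquad
r=\frac{g_3^2\Me}{g'^2m_{\tilde g}},\qquad
\xi=\frac{2|\lp|^2|A'|\Me}{g'^2m_{\tilde q}^2}.
\end{equation}
The size of the higgsino mixing is measured by
\begin{equation}
\epsilon=\frac{\kappa}{1-\kappa},\qquad
\kappa=\frac{m_Z^2\sin2\beta}{|\mu|}
\Big(\frac{s_W^2}{|M_1|}+\frac{c_W^2}{|M_2|}\Big),
\label{eq:eps}
\end{equation}
where we assume $\kappa<1$. Both $\xi$ and $\epsilon$ are typically small.
For $\lp=0.1$, $|A'|=m_{\tilde q}=2\TeV$ and $\Me=0.3\TeV$ we have
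$\xi=0.02$. Even for $(M_1,M_2,\mu)=(100,200,300)\GeV$ and $\tan\beta=10$,
$\epsilon$ is below $0.04$.

Suppose that the phases of $M_1$, $M_2$ and $M_3$ lie within an angle
$\Phi<\pi/2$ of a common value $\theta$, and that
$\xi\le\cos\Phi-\epsilon$. Then
\begin{equation}
\boxed{\;c_-\le\frac{|\cP|}{P_{\se}}\le c_+\;}\qquad
\begin{aligned}
c_-&=\cos\Phi-\epsilon,\\
c_+&=(1+\epsilon)\Big(1+k+\frac{k^2}{2}\Big)+\frac{10}{3}\,rk^2+\xi k .
\end{aligned}
\label{eq:main}
\end{equation}
The upper bound needs neither the condition on the phases nor that on $\xi$.

To derive the lower bound, collect the selectron--squark terms of
eq.~(\ref{eq:Fexp}) in
\begin{equation}
P_\times=x_ex_ux_d\Big[\frac{g'^2(m_{\tilde d_R}^2+2m_{\tilde u_L}^2)}{12|M_1|}
+\frac{g^2m_{\tilde d_R}^2}{4|M_2|}\Big]
\ \ge\ x_ex_ux_d\,\frac{g'^2m_{\tilde q}^2}{4\Me}.
\end{equation}
Then $P_1+P_2\ge P_{\se}+P_\times$, and eq.~(\ref{eq:PA}) gives
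$|\cP_A|\le\xi P_\times$. Appendix~\ref{app:mix} shows that
$|\cP_\mu|\le\epsilon(P_1+P_2)$. Therefore
\begin{align}
|\cP|\ge{\rm Re}\,(e^{i\theta}\cP)
&\ge(\cos\Phi-\epsilon)(P_1+P_2)+\cos\Phi\,P_3-\xi P_\times\nonumber\\
&\ge c_-P_{\se}+(c_--\xi)P_\times+\cos\Phi\,P_3\ \ge\ c_-P_{\se}.
\label{eq:proof}
\end{align}

For the upper bound, the triangle inequality gives
$|\cP|\le(1+\epsilon)(P_1+P_2)+P_3+|\cP_A|$. Each term is largest at
$x_u=x_d=kx_e$ and $|M_3|=m_{\tilde g}$. At that point
\begin{equation}
F_1\le F_2=\frac{x_e^2}{4}\Big[1+k+\frac{1+\rho}{4}k^2\Big],\qquad
F_3=\frac{9+\rho}{12}k^2x_e^2,\qquad |\cP_A|=\xi kP_{\se}.
\end{equation}
Using $\rho\le1$ gives $c_+$, which completes the derivation.

Both bounds are sharp at $\Phi=\epsilon=\xi=0$. The lower one is approached
as the squarks decouple. The upper one is reached when the squarks and gluino
sit at their lower limits, the bino decouples and $\rho=1$.

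The phases are aligned in mSUGRA and in minimal gauge mediation. Some
condition on them is necessary: if $M_3$ has the opposite sign to $M_1$ and
$M_2$, the gaugino terms cancel at one value of $|M_3|$. A useful bound
nevertheless survives in this case, which includes minimal anomaly mediation.
Let $\Phi$ refer to $M_1$ and $M_2$ only. In eq.~(\ref{eq:proof}) we then
replace $\cos\Phi\,P_3$ by $-P_3$, and obtain for any gluino phase
\begin{equation}
|\cP|\ge\Big(c_--\frac{10}{3}\,rk^2\Big)P_{\se}.
\label{eq:anyphase}
\end{equation}

\subsection{Implications of single selectron production for the half-life}

In the narrow-width approximation, the leading-order cross-section for
$u\bar d\to\se_L^{\,+}$ is
$\hat\sigma=(\pi/12)|\lp|^2\delta(\hat s-m_{\se_L}^2)$ \cite{DRS}. The
inclusive LHC cross-section is thus $\sigma=|\lp|^2\sigma_0(m_{\se_L})$,
where $\sigma_0$ depends only on the mass and the parton luminosities.

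Take $M_{\rm rest}$ to be negligible for now. Eq.~(\ref{eq:main}) becomes
\begin{equation}
\frac{T_{\se}}{c_+^2}\le\Th\le\frac{T_{\se}}{c_-^2},\qquad
T_{\se}=6.2\cdot10^{28}\,{\rm yrs}\,
\Big(\frac{10^{-4}\sigma_0}{\sigma}\Big)^2
\Big(\frac{m_{\se_L}}{\rm TeV}\Big)^8\Big(\frac{\Me}{\rm TeV}\Big)^2 .
\label{eq:window}
\end{equation}
This replaces the mSUGRA scan of Ref.~\cite{AKP}. It can be read in three
ways.

First, an LHC signal sets a maximum half-life, whatever the squark and gluino
masses are. No branching ratio has to be known for this, since the rate in
any one channel is a lower limit on $\sigma$. Nor must both electroweak
gauginos be found, since $\Me\le|M_1|$ and $\Me\le(g'^2/g^2)|M_2|$.

Second, null searches for coloured sparticles set a minimum half-life.
Gaugino mass unification gives $g'^2/\Me=(8/5)\,g_3^2/|M_3|$, or $r=5/8$.
For $r\le5/8$ and negligible $\epsilon$ and $\xi$,
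\begin{equation}
c_+\le1+k+\frac{31}{12}k^2 .
\end{equation}
Table~\ref{tab:window} shows the resulting windows. For
$m_{\tilde q}=2m_{\se_L}$ and aligned phases we find
$T_{\se}/2<\Th\le T_{\se}$. Measuring the squark masses could then improve
the prediction by no more than a factor of two.

Unification is not essential. As an example, take $m_{\se_L}=1\TeV$,
$\Me=0.3\TeV$ and $\lp=0.01$, with aligned phases. If we know only that the
squarks are above $2\TeV$ and the gluino above $2.2\TeV$, then $c_+=1.52$.
For our value of $\cN$, the half-life lies between $2.4\cdot10^{27}$ and
$5.6\cdot10^{27}$ yrs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccc|}
\hline
$m_{\tilde q}/m_{\se_L}$ & 1 & 1.5 & 2 & 3\\
\hline
lower bound & 0.047 & 0.26 & 0.50 & 0.76\\
upper bound, aligned phases & 1 & 1 & 1 & 1\\
upper bound, any gluino phase & none & 2.9 & 1.33 & 1.06\\
\hline
\end{tabular}
\caption{Bounds on $\Th/T_{\se}$ from eqs.~(\ref{eq:main}) and
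(\ref{eq:anyphase}), for $r\le5/8$, $\epsilon=\xi=0$ and aligned $M_1$,
$M_2$. They hold for any isotope that obeys eq.~(\ref{eq:rho}).}
\label{tab:window}
\end{table}

Third, the present half-life limit caps the LHC signal. Combining
eqs.~(\ref{eq:limit}) and (\ref{eq:main}) gives
\begin{equation}
|\lp|<\frac{0.036}{\sqrt{c_-}}\Big(\frac{m_{\se_L}}{\rm TeV}\Big)^2
\Big(\frac{\Me}{\rm TeV}\Big)^{1/2}.
\end{equation}
Limits of this form are familiar under the assumption that selectron exchange
dominates. Here that assumption is not needed. The same-sign dielectron
signal arises when the selectron decays to a bino or a wino, which requires
$\Me<m_{\se_L}$. For any such spectrum,
\begin{equation}
\sigma<\frac{1.3\cdot10^{-3}}{c_-}\Big(\frac{m_{\se_L}}{\rm TeV}\Big)^5
\sigma_0(m_{\se_L}).
\label{eq:ceiling}
\end{equation}
Apart from $c_-\simeq1$, this ceiling depends only on the mass of the
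resonance.

Flavour mixing among the left-handed sleptons does not lift the ceiling.
Let the resonance have mass $m$ and selectron fraction $|U|^2$. Then $x_e$ is
a diagonal entry of the inverse mass-squared matrix, so $x_e\ge|U|^2/m^2$.
The lower bound on the amplitude is multiplied by $|U|^4$. Production
supplies one factor $|U|^2$, and the branching ratio to an electron and a
gaugino is at most $|U|^2$. Eq.~(\ref{eq:ceiling}) therefore still holds for
the cross-section times this branching ratio.

\subsection{Other contributions}\label{sec:other}

One effect of the down Yukawa coupling deserves attention at TeV masses.
Left-right down squark mixing, of size $m_dX_d$ with
$X_d=A_d-\mu^*\tan\beta$, gives a long-range diagram \cite{BM} proportional
to $\lambda_{111}'^2$. It adds to $\cP$ a term of modulus $b|X_d|x_ux_d$, and
Appendix~\ref{app:nme} gives the estimate $b\approx0.03\TeV^{-2}$. Since
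\begin{equation}
F_3=\tfrac1{12}\big[(1+\rho)(x_u-x_d)^2+(9+\rho)x_ux_d\big]
\ge\tfrac34x_ux_d,
\end{equation}
the gluino term left over in eq.~(\ref{eq:proof}) absorbs it whenever
\begin{equation}
b\,|X_dM_3|\le\tfrac34g_3^2\cos\Phi .
\end{equation}
For aligned phases this reads $|X_dM_3|\lesssim30\TeV^2$. In that range the
lower bound of eq.~(\ref{eq:main}) also covers the long-range diagram, while
$c_+$ grows by $4b|X_d|\Me k^2/g'^2$. Outside it, the diagram can exceed
gluino exchange and should be counted in $M_{\rm rest}$.

Neutrino masses, including those induced by $\lp$, belong to $M_{\rm rest}$.
So do the effects of bilinear RPV terms. With
$M_{\se}=\cN|\lp|^2P_{\se}$ fixed by the LHC and $|M_{\rm tot}|$ by a
half-life measurement, we have
\begin{equation}
\max\big(c_-M_{\se}-|M_{\rm tot}|,\ |M_{\rm tot}|-c_+M_{\se}\big)
\le|M_{\rm rest}|\le|M_{\rm tot}|+c_+M_{\se}.
\end{equation}
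A half-life outside the window (\ref{eq:window}) would thus require a second
mechanism. If $B^0_d$--$\bar B^0_d$ mixing excludes a significant sbottom
contribution, as discussed in Ref.~\cite{AKP}, and light neutrino exchange is
the only other source, this becomes a two-sided bound on the effective
Majorana mass. Ref.~\cite{AKP} carried out that inference at one fully
specified mSUGRA point.

\section{Discussion and summary}\label{sec:disc}

We have shown that single selectron production can constrain the $\lp$
contribution to $\bb$ without a measurement of the coloured spectrum. For
aligned gaugino phases, all gaugino diagrams add constructively. The
selectron diagram is then a floor on the amplitude, and lower limits on the
squark and gluino masses supply a ceiling. We have also corrected a symmetry
factor in the standard Lagrangian and completed it with the three-sfermion
diagram. The correction lengthens half-lives by up to a factor of four.

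Some caveats remain. The bounds are leading-order statements, and QCD
logarithms between widely separated sparticle masses are not resummed. The
lower bound on the amplitude needs $M_1$ and $M_2$ to be roughly aligned: for
opposite signs, the selectron terms cancel at $|M_2|=(g^2/g'^2)|M_1|$.
Absolute half-lives inherit the uncertainty of $\cN$, which includes unknown
two-nucleon contact couplings. Finally, we have worked with the inclusive
cross-section. A minimum half-life from LHC data needs branching ratios and
acceptances as well, which we have not studied.

Once the squarks are known to be about twice as heavy as the selectron, and
the gluino correspondingly heavy, the unseen masses matter less than the
nuclear normalisation. A determination of the contact couplings would then be
the most useful next step.

\appendix

\section{Parton level contributions to $\bb$}\label{app:parton}

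\subsection{Diagrams and spinor identities}

We use left-handed two-component fields $e$, $u$ and $d\equiv d^c$, in the
conventions of Ref.~\cite{DHM}. Write $\mathcal W\supset yEU\bar D$, where
$y=\pm\lp$ according to the $SU(2)$ convention. The interactions are
\begin{align}
\mathcal L\supset{}&-y\big[\se\,(ud)+\tilde u\,(ed)+\tilde d\,(eu)
+A'\se\tilde u\tilde d\,\big]\nonumber\\
&-\sqrt2\sum_ag_a\sum_{f=e,u,d}\tilde f^*T^a(f\lambda^a)
-\frac12\sum_aM_a\lambda^a\lambda^a+{\rm h.c.}
\label{eq:L}
\end{align}

Without first generation Yukawa couplings, the numbers of $\bar U_1$ and
$\bar E_1$ fields are conserved. So is lepton number minus the number of
$\bar D_1$ fields. The operator for $dd\to uuee$ must therefore consist of
$e,e,u,u,d,d$, or their conjugates.

A six-fermion operator has two tree topologies \cite{Bonnet}. In both, each
boson ends on a pair of external fermions. Two left-handed fields couple only
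to a scalar, and the available pairs are $(ud)$, $(ed)$ and $(eu)$.
In the first topology, each of two such scalars joins its own fermion partner
at a gaugino vertex. Charged winos would need an external $\nu$ or $d_L$, so
only neutralinos and gluinos are exchanged. In the second topology three
scalars meet. The only allowed pairing is $(ud)(ed)(eu)$, and the vertex is
the $A'$ term. This exhausts the tree diagrams.

For anticommuting spinors we need the identities
\begin{equation}
(e\psi)(e\chi)=-\tfrac12(ee)(\psi\chi),\qquad
(\psi\chi)\eta+(\chi\eta)\psi+(\eta\psi)\chi=0 .
\label{eq:ids}
\end{equation}
The second is the Schouten identity. Introduce the three spinors
\begin{equation}
\Psi_e=(ud)\,e,\qquad\Psi_u=(ed)\,u,\qquad\Psi_d=(eu)\,d,
\qquad\Psi_e+\Psi_u+\Psi_d=0 .
\end{equation}
In a product $\Psi_f\Psi_{f'}$, label the quarks of the two factors by 1 and
2, leaving colour indices open. Put $S=(u_1d_1)(u_2d_2)$ and
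$S'=(u_1d_2)(u_2d_1)$. The Schouten identity gives
$(u_1u_2)(d_1d_2)=-S-S'$, and so
\begin{equation}
\Psi_f\Psi_{f'}=\frac{(ee)}{2}
\begin{pmatrix}2S&-S&-S\\-S&S+S'&-S'\\-S&-S'&S+S'\end{pmatrix}_{ff'},
\qquad f,f'=e,u,d .
\label{eq:gram}
\end{equation}
Each row sums to zero, as it must. The colour-contracted operators are
\begin{equation}
O_2=(u^\alpha d_\alpha)(u^\beta d_\beta),\qquad
O_3=(u^\alpha d_\beta)(u^\beta d_\alpha),\qquad O_T=O_2+2O_3 .
\end{equation}
In four-component notation, the conjugates of $O_2$ and $O_T$ are
$(\bar u_Ld_R)^2$ and $-\frac14(\bar u_L\sigma^{\mu\nu}d_R)^2$. We define
$\rho=\langle O_T\rangle/\langle O_2\rangle$. If the effective Lagrangian is
$y^2(ee)(C_SO_2+C_TO_T)+{\rm h.c.}$, then $\cP=C_S+\rho\,C_T$.

\subsection{Sparticle exchange}

Integrating out the sfermions in eq.~(\ref{eq:L}) gives
$\sqrt2\,y\sum_ag_a\lambda^aJ^a$. Here $J^a=\sum_fx_fT^a_f\Psi_f$, and
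$T^a_f$ acts on the field $f$. Since $-\frac12M\lambda\lambda+\lambda K$
reduces to $KK/(2M)$, integrating out unmixed gauginos gives
\begin{equation}
\mathcal L_{\rm eff}=y^2\sum_a\frac{g_a^2}{M_a}J^aJ^a+{\rm h.c.}
\label{eq:JJ}
\end{equation}

For a colour singlet gaugino, $S\to O_2$ and $S'\to O_3$. With
$J=\sum_fz_f\Psi_f$, eq.~(\ref{eq:gram}) gives
\begin{align}
JJ&=(ee)\Big[\big(z_e^2-z_e(z_u+z_d)\big)O_2
+\tfrac12(z_u^2+z_d^2)(O_2+O_3)-z_uz_dO_3\Big]\nonumber\\
&=(ee)\big[s^2O_2+t^2O_T\big],\qquad
s=z_e-\frac{z_u+z_d}{2},\qquad t=\frac{z_u-z_d}{2}.
\label{eq:squares}
\end{align}
The bino has $(z_e,z_u,z_d)=(-x_e/2,\,x_u/6,\,x_d/3)$, and the neutral wino
has $(-x_e/2,\,x_u/2,\,0)$. These give $F_1$ and $F_2$.

For the gluino, $J^A$ is $x_u\Psi_u-x_d\Psi_d$ with $T^A$ between the colour
indices of $d$ and $u$. The relation
$(T^A)^\alpha_\beta(T^A)^\gamma_\delta=
\frac12\delta^\alpha_\delta\delta^\gamma_\beta
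-\frac16\delta^\alpha_\beta\delta^\gamma_\delta$ sends
$S\to\frac12O_3-\frac16O_2$ and $S'\to\frac12O_2-\frac16O_3$. Hence
\begin{align}
J^AJ^A&=(ee)\Big[\tfrac16(x_u^2+x_d^2)(O_2+O_3)
+x_ux_d\big(\tfrac12O_2-\tfrac16O_3\big)\Big]\nonumber\\
&=\frac{(ee)}{12}\Big[(x_u^2+x_d^2)(O_2+O_T)+x_ux_d(7O_2-O_T)\Big],
\end{align}
which gives $F_3$.

For the three-sfermion diagram, insert the lowest-order solutions
$\se^*=-yx_e(ud)$, $\tilde u^*=-yx_u(ed)$ and $\tilde d^*=-yx_d(eu)$ into
the conjugate of the $A'$ term. Using eq.~(\ref{eq:ids}),
\begin{equation}
y^3y^*A'^*x_ex_ux_d\,(ud)(ed_\alpha)(eu^\alpha)
=-\tfrac12y^2|y|^2A'^*x_ex_ux_d\,(ee)\,O_2 ,
\end{equation}
which is eq.~(\ref{eq:PA}).

\subsection{Neutralino mixing}\label{app:mix}

With mixing, the factors $1/M_{1,2}$ in eq.~(\ref{eq:JJ}) are replaced by the
gaugino block of the inverse neutralino mass matrix. The gaugino--higgsino
block of the mass matrix has rank one. It equals $m_Zwn^T$, with
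$w=(-s_W,c_W)^T$ and $n=(\cos\beta,-\sin\beta)^T$. The higgsino block has
off-diagonal entries $-\mu$. With $D={\rm diag}(M_1,M_2)$ and
$\delta=m_Z^2\sin2\beta/\mu$, the required block is therefore
\begin{equation}
(D-\delta\,ww^T)^{-1}=D^{-1}
+\frac{\delta\,D^{-1}ww^TD^{-1}}{1-\delta\,w^TD^{-1}w}.
\end{equation}
Form the real vectors ${\bf s}=(g's_1,gs_2)^T$ and ${\bf t}=(g't_1,gt_2)^T$
from the bino and wino values of $s$ and $t$. Eq.~(\ref{eq:squares}) extends
bilinearly to two different currents, so
\begin{equation}
\cP_\mu=\delta\,\frac{(w^TD^{-1}{\bf s})^2+\rho\,(w^TD^{-1}{\bf t})^2}
{1-\delta\,w^TD^{-1}w}.
\label{eq:Pmu}
\end{equation}
The Cauchy--Schwarz inequality gives
$|w^TD^{-1}{\bf s}|^2\le(w^T|D|^{-1}w)({\bf s}^T|D|^{-1}{\bf s})$, and
likewise for ${\bf t}$. We also have $\kappa=|\delta|\,w^T|D|^{-1}w$ and
$P_1+P_2={\bf s}^T|D|^{-1}{\bf s}+\rho\,{\bf t}^T|D|^{-1}{\bf t}$. For
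$\rho\ge0$ it follows that $|\cP_\mu|\le\epsilon(P_1+P_2)$.

\subsection{Comparison with the literature}\label{app:compare}

In the notation of Ref.~\cite{AKP}, the effective Lagrangian is the conjugate
of
\begin{equation}
\frac{4G_F^2}{m_p}(ee)\Big[(\eta_{\tilde g}+\eta_\chi)(O_2+O_T)
+(\eta_{\chi\se}+\eta'_{\tilde g}+\eta_{\chi\tilde f})\,O_2\Big].
\end{equation}
We reproduce the coefficients $\eta'_{\tilde g}$ and $\eta_{\chi\tilde f}$
given there. For the other three we find
\begin{align}
\eta_{\tilde g}&=\frac{\pi\alpha_s}{12}\frac{\lambda_{111}'^2}{G_F^2}
\frac{m_p}{M_3}\big(x_u^2+x_d^2-x_ux_d\big),\nonumber\\
\eta_\chi&=\frac{\pi\alpha_2}{4}\frac{\lambda_{111}'^2}{G_F^2}
\sum_i\frac{m_p}{m_{\chi_i}}
\big(\epsilon_{L_i}(u)\,x_u-\epsilon_{R_i}(d)\,x_d\big)^2,\\
\eta_{\chi\se}&=\pi\alpha_2\frac{\lambda_{111}'^2}{G_F^2}
\sum_i\frac{m_p}{m_{\chi_i}}\,\epsilon_{L_i}^2(e)\,x_e^2 .\nonumber
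\end{align}
The $\epsilon_{L,R}$ are the usual neutralino couplings, so that each product
$\epsilon\,x$ plays the role of a $z_f$. All mixed terms agree with
Ref.~\cite{AKP}, and all same-sfermion terms are halved.

The following test is independent of normalisation. Treat the three couplings
as free parameters and set $z_e=z_u=z_d$. The current $J$ then vanishes by
the Schouten identity, so the amplitude must vanish too.
Eq.~(\ref{eq:squares}) has this property. The tensor coefficient of
Refs.~\cite{AKP,BDD} is proportional to $z_u^2+z_d^2-z_uz_d$, and does not.
The discrepancy therefore cannot be absorbed into the definition of the NMEs.

\section{Nuclear matrix elements}\label{app:nme}

Let $h_S=\langle O_2\rangle$ and $h_T=\langle O_T\rangle$. Time reversal
invariance makes their ratio $\rho$ real. Define
$d\tau=(\alpha_s/4\pi)\,d\ln\mu_R$, where $\mu_R$ is the renormalisation
scale. The coefficients of $O_2$ and $O_3$ obey \cite{master}
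\begin{equation}
\frac{d}{d\tau}\begin{pmatrix}C_2\\C_3\end{pmatrix}
=\frac13\begin{pmatrix}-28&16\\4&32\end{pmatrix}
\begin{pmatrix}C_2\\C_3\end{pmatrix}.
\end{equation}
Scale independence of the amplitude then gives
$dh_S/d\tau=10h_S-\frac23h_T$ and $dh_T/d\tau=10h_S-\frac{34}3h_T$. Hence
\begin{equation}
\frac{d\rho}{d\tau}=\frac23(\rho-\rho_-)(\rho-\rho_+),\qquad
\rho_\pm=16\pm\sqrt{241},
\end{equation}
with the solution
\begin{equation}
\frac{\rho-\rho_-}{\rho_+-\rho}\propto
\exp\Big(-\frac43\sqrt{241}\,\tau\Big).
\label{eq:flow}
\end{equation}
The derivative is positive at $\rho=0$ and negative at $\rho=1$. Once
eq.~(\ref{eq:rho}) holds, it therefore holds at all higher scales.

We take $\alpha_s=0.30$, $0.225$, $0.108$ and $0.0885$ at $2\GeV$, $m_b$,
$m_t$ and $1\TeV$. Summing
$\ln(\alpha_s^{\rm low}/\alpha_s^{\rm high})/(2\beta_0)$ over the three
intervals gives $\tau=0.079$, so the exponential in eq.~(\ref{eq:flow}) is
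$0.194$. This maps $[-2,2.9]$ into $[0,1]$. Table~\ref{tab:rho} shows the
effect on existing determinations.

\begin{table}[ht]
\centering
\begin{tabular}{|lcc|}
\hline
input & low-scale $\rho$ & $\rho(1\TeV)$\\
\hline
lattice pion matrix elements \cite{Nich,master} & $0.38$ & $0.46$\\
vacuum saturation \cite{FKS} & $0.60$ & $0.50$\\
interacting boson model, $^{136}$Xe \cite{BDD} & $0.015$ & $0.39$\\
$^{76}$Ge NMEs adopted in Ref.~\cite{AKP} & $-0.09$ & $0.37$\\
\hline
\end{tabular}
\caption{Ratio of tensor to scalar NMEs. Each input is assigned to $2\GeV$
and evolved with eq.~(\ref{eq:flow}).}
\label{tab:rho}
\end{table}

For the normalisation we use the pion exchange term of the master formula
\cite{master}. Operators with coefficients $C_{2,3}/v^5$, where $v=246\GeV$,
contribute
\begin{equation}
|M|=\frac{|g_2^{\pi\pi}C_2+g_3^{\pi\pi}C_3|}{2m_ev}\,|M_\pi|,\qquad
M_\pi=\tfrac12\big(M^{AP}_{GT,sd}+M^{AP}_{T,sd}\big)
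+M^{PP}_{GT,sd}+M^{PP}_{T,sd}.
\end{equation}
The phase space factor is $G=g_A^4G_{01}$, with $g_A=1.27$ and
$G_{01}=1.456\cdot10^{-14}\,{\rm yr}^{-1}$ \cite{BDD}. At $2\GeV$,
$g_2^{\pi\pi}=2.0\GeV^2$ and $g_3^{\pi\pi}=-0.62\GeV^2$ \cite{Nich,master}.
The evolution above multiplies $h_S$ by $R=2.16$ at $1\TeV$.

For $^{136}$Xe, the ab initio calculation of Ref.~\cite{Todd} with the
$\Delta_{\rm GO}$ interaction gives $-2.05$, $-1.92$, $0.81$ and $0.77$ for
the four NMEs, in the order written. Thus $M_\pi=-0.405$ and
\begin{equation}
\cN=\frac{R\,g_2^{\pi\pi}v^4}{2m_e}|M_\pi|=6.3\cdot10^{-3}\TeV^5 .
\end{equation}
For $^{76}$Ge the same source gives $M_\pi=-0.52$ and
$\cN=8.1\cdot10^{-3}\TeV^5$.

Two-nucleon contact terms enter at the same chiral order \cite{master}. They
are unknown and are left out of $\cN$, but eq.~(\ref{eq:main}) allows for
them provided that the full NMEs obey eq.~(\ref{eq:rho}). Lattice results
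for the pion matrix elements have also differed by an overall factor of about
two \cite{lat2}, which does not affect $\rho$.

If a neutralino is much lighter than the selectron, the selectron term
evolves between the two masses as the square of a scalar current. Its growth
rate in $\tau$ is then 16 rather than $10-\frac23\rho$. Matching at
$m_{\se_L}$ thus underestimates it, by roughly 10\% per decade in the mass
ratio. This is conservative for the lower bound on the amplitude, and is a
correction to the upper bound.

Finally, we estimate the long-range diagram of section~\ref{sec:other}.
Neglecting the splitting of the squark doublet, left-right mixing generates
$(eu)(\nu d)$ with a coefficient of modulus $|\lp|^2m_d|X_d|x_ux_d$. After a
Fierz rearrangement, the scalar operator carries half of this coefficient.
A scalar operator with coefficient $C/v^2$ contributes
$V_{ud}\,C\,m_\pi^2M_\pi^{\rm long}/[m_e(m_u+m_d)]$, where
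$M_\pi^{\rm long}$ is the long-range analogue of $M_\pi$ \cite{master}.
Dividing by $\cN$ gives
\begin{equation}
b=\frac{V_{ud}\,m_\pi^2}{R\,g_2^{\pi\pi}v^2}\,\frac{m_d}{m_u+m_d}
\Big|\frac{M_\pi^{\rm long}}{M_\pi}\Big|\approx0.03\TeV^{-2}.
\end{equation}
Here we have used $m_d/(m_u+m_d)=0.68$, taken the NME ratio to be about
$0.6$, and dropped the tensor operator. The value of $b$ is therefore only an
estimate.

\begin{thebibliography}{99}
\bibitem{early} R.~N.~Mohapatra, Phys.\ Rev.\ D {\bf 34} (1986) 3457;
J.~D.~Vergados, Phys.\ Lett.\ B {\bf 184} (1987) 55.
\bibitem{HKK} M.~Hirsch, H.~V.~Klapdor-Kleingrothaus and S.~G.~Kovalenko,
Phys.\ Rev.\ D {\bf 53} (1996) 1329.
\bibitem{FKS} A.~Faessler, S.~Kovalenko and F.~\v Simkovic,
arXiv:hep-ph/9803253.
\bibitem{AKP} B.~C.~Allanach, C.~H.~Kom and H.~P\"as, arXiv:0903.0347.
\bibitem{AKPprl} B.~C.~Allanach, C.~H.~Kom and H.~P\"as, arXiv:0902.4697.
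\bibitem{ABMM} B.~C.~Allanach, S.~Biswas, S.~Mondal and M.~Mitra,
arXiv:1408.5439 and arXiv:1410.5947.
\bibitem{Helo} J.~C.~Helo, M.~Hirsch, S.~G.~Kovalenko and H.~P\"as,
arXiv:1303.0899 and arXiv:1307.4849.
\bibitem{Peng} T.~Peng, M.~J.~Ramsey-Musolf and P.~Winslow,
arXiv:1508.04444; J.~Harz {\it et al.}, arXiv:2106.10838.
\bibitem{Arb} C.~Arbel\'aez {\it et al.}, arXiv:1611.06095.
\bibitem{BDD} P.~D.~Bolton, F.~F.~Deppisch and P.~S.~B.~Dev,
arXiv:2112.12658.
\bibitem{PRV} G.~Pr\'ezeau, M.~Ramsey-Musolf and P.~Vogel,
arXiv:hep-ph/0303205.
\bibitem{master} V.~Cirigliano, W.~Dekens, J.~de Vries, M.~L.~Graesser and
E.~Mereghetti, JHEP {\bf 12} (2018) 097 [arXiv:1806.02780].
\bibitem{Bonnet} F.~Bonnet, M.~Hirsch, T.~Ota and W.~Winter,
arXiv:1212.3045.
\bibitem{TII} L.~Gonzalez {\it et al.}, arXiv:1606.09555.
\bibitem{KLZ} S.~Abe {\it et al.} (KamLAND-Zen), Phys.\ Rev.\ Lett.\
{\bf 135} (2025) 262501.
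\bibitem{DRS} H.~K.~Dreiner, P.~Richardson and M.~H.~Seymour,
arXiv:hep-ph/0007228.
\bibitem{BM} K.~S.~Babu and R.~N.~Mohapatra, arXiv:hep-ph/9506354;
M.~Hirsch, H.~V.~Klapdor-Kleingrothaus and S.~G.~Kovalenko,
arXiv:hep-ph/9512237.
\bibitem{DHM} H.~K.~Dreiner, H.~E.~Haber and S.~P.~Martin, arXiv:0812.1594.
\bibitem{Nich} A.~Nicholson {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 121}
(2018) 172501 [arXiv:1805.02634].
\bibitem{Todd} A.~Todd, T.~Shickele, A.~Belley, L.~Jokiniemi and J.~D.~Holt,
arXiv:2604.22727.
\bibitem{lat2} W.~Detmold {\it et al.}, Phys.\ Rev.\ D {\bf 107} (2023)
094501 [arXiv:2208.05322]; P.~Boyle {\it et al.}, arXiv:2508.01900.
\end{thebibliography}

\end{document}
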